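# Debiased Ridge Regression for Linear Time Series and Inference in Dense Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of covariates $p$ is comparable to the sample size $N$ and the signal is dense, valid inference depends on how the observations are correlated in time. Lahiry and Tieplova recently proved a central limit theorem for debiased ridge regression with independent Gaussian AR(1) covariates of finitely many known types. We extend it to linear processes with geometrically decaying coefficients, which include stable vector autoregressions. The covariates may depend on one another, the innovations need not be Gaussian, and the noise may be serially correlated. The theorem covers every linear contrast, with an explicit variance and a Berry–Esseen bound of order $N^{-1/2+\epsilon}$. We then construct standard errors, which for independent covariates require no knowledge of any covariance. Finally, we let the noise feed back into future covariates. A reweighted least-squares estimator, computed from the data alone, gives root-$N$ confidence intervals for the entries of a dense autoregressive matrix, under an explicit condition on $p/N$ and the eigenvalues of that matrix.

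## 1 Introduction

Regressions with many serially correlated covariates are common in economics, finance and neuroscience. Most of their theory assumes a sparse signal [3]. Without sparsity, and with $p$ proportional to $N$, the signal cannot be estimated consistently. One can still hope for confidence intervals for individual coefficients.

Lahiry and Tieplova [11, Theorems 3.2 and 4.1] obtained such intervals by rescaling the ridge estimator. In their model the covariates are mutually independent Gaussian AR(1) series, whose coefficients are known and take finitely many values. The noise is Gaussian, white and independent of the design. Their proof removes a column of the design and uses the fact that this column is Gaussian and independent of the rest. They leave open dependence across covariates and non-Gaussian series, and they name dense vector autoregressions as a goal.

This paper settles the first two questions for linear processes whose innovations have moments of all orders. It reaches the third goal in an explicit range of $p/N$.

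### 1.1 Major contributions

**1. A joint CLT for linear processes.** Theorem 3.2 gives the bias, the variance and a Berry–Esseen bound for every linear contrast of the debiased ridge estimator. The coefficient matrices of the process need not commute, and only the norm of the signal is restricted. The variance contains two terms that vanish in the setting of [11]. One comes from alignment between the contrast and the signal, and the other from fourth cumulants.

**2. Feasible inference.** Theorem 4.1 estimates the variance, apart from the cumulant term, without a model for the dependence. The cumulant term often vanishes, and we estimate it separately when the law of the design is known. For independent covariates, Corollary 4.2 needs no knowledge of their covariances and no block structure.

**3. Dense vector autoregressions.** For $x_{t+1}=Ax_t+\Sigma^{1/2}\xi_{t+1}$, with $A$ and $\Sigma$ unknown and dense, Corollary 5.1 gives asymptotically exact intervals of length $O(N^{-1/2})$ for the entries of $A$. If $A$ has spectral radius $\lambda$, it suffices that $p/N$ stay below $(1-\lambda)/(1+\lambda)$ by a fixed margin.

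### 1.2 Related literature

For independent Gaussian rows, Bellec and Zhang [4] debias convex regularized estimators. We borrow their view of the debiased error as a Stein divergence. Lam, Dörnemann and Dette [12] treat ridge contrasts for independent non-Gaussian rows under eight moments. Their explicit bias correction and variance estimator assume a vanishing signal. Li and Sur [13] debias under right-rotational invariance. For dependent rows with a separable covariance, [1] and [16] compute the ridge risk. A general vector autoregression is neither rotationally invariant nor separable.

Mikusheva and Sølvsten [15] showed that feedback can make least squares inconsistent when there are many regressors. They traced the bias to lagged traces of the residual projection, and removed it with an oblique projection for which those traces vanish. Section 5 rests on this idea. Their theory allows an arbitrary exogenous part of the design and is formulated for feedback over finitely many periods. Infinite-order feedback and vector autoregressions are discussed there and in their supplement as an extension. For linear processes we add a concave program for the weights, an explicit range of validity under infinite-order feedback, and a studentized limit theorem with a rate.

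Our variance estimator inverts a matrix built from the residual operator. It is a serial-correlation analogue of the correction of Cattaneo, Jansson and Newey [7].

The tools are the cumulant expansion [14], the matrix Dyson equation for correlated random matrices [10], and Stein's method [9]. Fluctuations of bilinear forms of sample covariance resolvents go back to [2]. For Gaussian innovations, normality around the unknown mean can also be approached through second-order Poincaré inequalities [8]. Inference additionally requires the mean to precision $o(N^{-1/2})$ in operator norm, and an estimable variance.

### 1.3 Outline of the paper

Section 2 sets up the model, and Section 3 states the deterministic equivalents and the CLT. Section 4 constructs standard errors. Section 5 treats feedback, and Section 6 lists what remains open. The appendices contain the resolvent estimates and the proofs for Section 3.

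### 1.4 Notations

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\operatorname{Tr}(A^\top B)$. The $N\times N$ shift matrix $D_k$ has entries $\mathbf 1\{t-t'=k\}$. Positive constants $c,C$ depend only on the constants in the assumptions.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $A\prec\delta$, or $A=O_\prec(\delta)$, if $\|A\|\le N^\epsilon\delta$ w.o.p. for every $\epsilon>0$. For deterministic $A$ this means $\|A\|\le C_\epsilon N^\epsilon\delta$. All such bounds are uniform in the deterministic vectors and matrices involved. Finally, $d_K(F)$ is the Kolmogorov distance between the law of $F$ and $\mathcal N(0,1)$.

## 2 Preliminaries

We use the normalization of [11]. For $t=1,\dots,N$ we observe $x_t\in\mathbb R^p$ and
$$Y_t=p^{-1/2}x_t^\top\beta+Z_t .$$
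The covariates and the noise form a joint linear process,
$$\tilde x_t:=(x_t,Z_t)=\sum_{k\in\mathbb Z}\Psi_k\xi_{t-k},\qquad \xi_t\in\mathbb R^m,\quad \Psi_k\in\mathbb R^{(p+1)\times m}.$$
Put $\Gamma_k=\mathbb E\,x_{t+k}x_t^\top$ and $\tilde\Gamma_k=\mathbb E\,\tilde x_{t+k}\tilde x_t^\top$. For constants $K$, $K_q$ and $\varrho<1$ we assume:

* **(A1)** $K^{-1}\le N/p\le K$, $m\le Kp$, and $\beta$ is deterministic with $\|\beta\|^2\le Kp$.
* **(A2)** The $\xi_{t,i}$ are independent, centered and of unit variance, with $\mathbb E|\xi_{t,i}|^q\le K_q$ for every $q$.
* **(A3)** $\|\Psi_k\|\le K\varrho^{|k|}$ and $\Gamma_0\succeq K^{-1}I$.

Some statements also assume exogeneity:

* **(E)** The processes $x_t$ and $Z_t$ are driven by disjoint sets of coordinates of $\xi_t$, and the vector $Z=(Z_t)_{t\le N}$ satisfies $\operatorname{Cov}(Z)\succeq K^{-1}I$.

*Case 1: the model of [11].* Here $x_{t+1}=Ax_t+\xi_{t+1}$ with $A$ diagonal, and $Z_t$ is independent white noise.

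*Case 2: a general autoregressive design.* Any $A$ with $\|A^k\|\le K\varrho^k$ is allowed, as are non-Gaussian innovations and serially correlated noise.

*Case 3: the autoregression itself.* The response is a coordinate of $x_{t+1}$, so (E) fails.

Let $\Phi$ and $\tilde\Phi=(\Phi,Z)$ have rows $x_t^\top$ and $\tilde x_t^\top$, and put $X=p^{-1/2}\Phi$. We identify $\mathbb R^p$ with $\mathbb R^p\times\{0\}$. With $\alpha=(s,i)$,
$$\tilde\Phi=\sum_\alpha\xi_\alpha L_\alpha,\qquad L_\alpha=\sum_k e_{s+k}(\Psi_ke_i)^\top ,$$
where $e_{s+k}=0$ unless $1\le s+k\le N$. The $l$th cumulant of $\xi_\alpha$ is $c_{l,\alpha}$. The second moments of the process enter through
$$\mathcal M(B)=\frac1p\sum_k\langle D_k,B\rangle\Gamma_k,\qquad \mathcal S(B)=\frac1p\sum_k\langle\Gamma_k,B\rangle D_k,\qquad \Lambda_{gg'}=\sum_k(g^\top\tilde\Gamma_kg')D_k .$$
For deterministic arguments these equal $\mathbb E[X^\top BX]$, $\mathbb E[XBX^\top]$ and $\mathbb E[\tilde\Phi g(\tilde\Phi g')^\top]$. So $\mathcal M$ and $\mathcal S$ are completely positive. By (A3) they are bounded in both the operator and the Frobenius norm. We define $\tilde{\mathcal M}$ like $\mathcal M$, with $\tilde\Gamma_k$ in place of $\Gamma_k$.

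Section 5 requires weights, so we study the minimizer $\hat\beta$ of $(Y-Xu)^\top W^{-1}(Y-Xu)+\kappa\|u\|^2$. Ordinary ridge is the case $W=I$. Put
$$Q=(X^\top W^{-1}X+\kappa I)^{-1},\qquad R=W^{-1}-W^{-1}XQX^\top W^{-1}.$$
Then $\hat\beta=QX^\top W^{-1}Y$, and the weighted residual is $r=RY$. For $\kappa>0$ we have $R=(W+XX^\top/\kappa)^{-1}$.

* **(A4)** $W$ is deterministic and symmetric with $K^{-1}I\preceq W\preceq KI$. Also $N^{-10}\le\kappa\le K$, and $\kappa+\lambda_{\min}(X^\top X)\ge K^{-1}$ w.o.p.

The last condition is automatic for a fixed $\kappa>0$.

The debiasing comes from the normal equations $\kappa\hat\beta=X^\top r$. Integration by parts suggests that $X^\top r$ equals $\mu-M(\hat\beta-\beta)$ plus a centered fluctuation, for a deterministic matrix $M$ and vector $\mu$. Under (E) the vector $\mu$ vanishes, so $\hat\beta+\kappa M^{-1}\hat\beta$ should be centered at $\beta$.

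## 3 Main results

### 3.1 Deterministic equivalents

**Theorem 3.1.** *Assume (A1)–(A4). The equation*
$$T^{-1}=W+\mathcal S\big((\kappa I+\mathcal M(T))^{-1}\big)\tag{3.1}$$
*has a unique positive definite solution. For large $N$, the eigenvalues of $T$ and of $M:=\mathcal M(T)$ lie in $[c,C]$. Put*
$$Q_0=(\kappa I+M)^{-1},\qquad \mathcal L(B)=T\,\mathcal S\big(Q_0\mathcal M(B)Q_0\big)\,T,\qquad \mathcal R(B)=\sum_{n\ge0}\mathcal L^n(TBT).$$
*The series converges geometrically. For every deterministic real $B$ with $\|B\|\le1$,*
$$\|\mathbb ER-T\|+\|\mathbb EQ-Q_0\|+\|\mathbb E[RBR]-\mathcal R(B)\|\prec N^{-1}.$$

The precision matters here, because the debiasing matrix is applied to a vector of norm $\sqrt p$.

### 3.2 Joint CLT

Define
$$\breve\beta=(I+\kappa M^{-1})\hat\beta,\qquad \mu=\mathbb E[X^\top TZ],\qquad h=\big(p^{-1/2}Q_0(\kappa\beta-\mu),\,1\big)\in\mathbb R^{p+1}.$$
For a contrast $a\in\mathbb R^p$, put $b=M^{-1}a$ and
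$$\theta_\alpha=p^{-1/2}(L_\alpha b)^\top TL_\alpha h,\qquad \Delta(a)=\sum_\alpha c_{4,\alpha}\theta_\alpha^2,$$
$$V(a)=\frac1p\langle\Lambda_{hh},\mathcal R(\Lambda_{bb})\rangle+\frac1p\langle\Lambda_{hb},\mathcal R(\Lambda_{bh})\rangle+\Delta(a).\tag{3.2}$$
This is a quadratic form in $a$, which we write as $V(a)=a^\top\mathbf Va$ with $\mathbf V$ symmetric.

**Theorem 3.2.** *Assume (A1)–(A4), and let $a$ be a deterministic unit vector.*

*(i) If $V(a)\ge c$, then*
$$d_K\left(\frac{a^\top(\breve\beta-\beta-M^{-1}\mu)}{\sqrt{V(a)}}\right)\prec N^{-1/2}.$$

*(ii) We have $V(a)\ge\operatorname{Var}\big(b^\top X^\top T\tilde\Phi h\big)-O_\prec(N^{-1/2})$.*

*(iii) Under (E), $\mu=0$ and $cI\preceq\mathbf V\preceq CI$ for large $N$. For fixed $q$ and any deterministic $p\times q$ matrices $U$ of rank $q$,*
$$(U^\top\mathbf VU)^{-1/2}U^\top(\breve\beta-\beta)\xrightarrow{d}\mathcal N_q(0,I_q).$$

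**Remark 3.1 (The block model).** Take Case 1 with $W=I$, positive noise variance $\sigma^2$, and the notation of [11] for the blocks $I_n$. Then (3.1) is their fixed-point system, with $T=\kappa\tilde{\mathbf T}_p$ and $I+\kappa M^{-1}=\operatorname{diag}(\mathcal C_n)$. With finite-sample block proportions in their matrix $\Omega$,
$$\mathcal L(T\Lambda_nT)=\sum_{n'}\Omega_{nn'}T\Lambda_{n'}T,\qquad \Lambda_{hh}=\sigma^2I+\frac{\kappa^2}{p}\sum_nm_n^2\|\beta^{(n)}\|^2\Lambda_n .$$
For $a=e_j$ with $j\in I_n$, we have $b=\mathcal C_nm_ne_j$. The first term of (3.2) is then their variance formula. The second term is $O(\beta_j^2/p)$, and the third is zero. Distinct bounded coordinates are asymptotically uncorrelated. Thus (iii) contains [11, Theorem 3.2].

*Sketch of the proof of Theorem 3.2.* Let $F$ be the numerator in (i), and put $u_\alpha=p^{-1/2}r^\top L_\alpha b$. The normal equations give
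$$F=\sum_\alpha(\xi_\alpha u_\alpha-\partial_\alpha u_\alpha)+O_\prec(N^{-1/2}),\qquad \partial_\alpha=\partial/\partial\xi_\alpha .$$
We expand $\mathbb E[F\varphi(F)]$ in cumulants. The second and fourth cumulants produce $V(a)\,\mathbb E\varphi'(F)$. The third-cumulant terms appear to be of order one, but they cancel when summed over time. Stein's method then gives the bound. The full proofs of Theorems 3.1 and 3.2 are in Appendix B.

## 4 Consistent estimation of the limiting variances

### 4.1 The estimator

Put $v=W^{-1}XQ(I+\kappa M^{-1})a$, so that $a^\top\breve\beta=v^\top Y$. Let $J=\lceil\log^2N\rceil$. For $f,f'\in\mathbb R^N$, define
$$\gamma(f,f')=(f^\top D_kf')_{|k|\le J},\qquad \Pi=\big(\langle D_l,RD_kR\rangle\big)_{|k|,|l|\le J}.$$
The matrix $\Pi$ is the Gram matrix of the matrices $R^{1/2}D_kR^{1/2}$. Our estimator is
$$\widehat V(v,r)=\gamma(r,r)^\top\Pi^{-1}\gamma(v,v)+\gamma(r,v)^\top\Pi^{-1}\gamma(v,r).\tag{4.1}$$
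Studentized statistics may be defined arbitrarily when the estimated variance is undefined or not positive.

**Theorem 4.1.** *Assume (A1)–(A4). Then $\Pi\succeq cNI$ w.o.p., and for every deterministic unit vector $a$,*
$$\widehat V(v,r)=V(a)-\Delta(a)+O_\prec(N^{-1/2}).$$

*Proof.* Take a deterministic unit vector $\zeta$ and put $B=\sum_{|k|\le J}\zeta_kD_k$. Then $\|B\|_F^2\ge N-J$ and $\|B\|\prec1$. By Theorem 3.1, $TBT=(1-\mathcal L)\mathbb E[RBR]+O_\prec(N^{-1})$. Since $\mathcal L$ is bounded in Frobenius norm and $T\succeq cI$, we get $\|\mathbb E[RBR]\|_F^2\ge cN$. As $\|R\|\le K$,
$$\zeta^\top(\mathbb E\Pi)\zeta=\mathbb E\|R^{1/2}BR^{1/2}\|_F^2\ge K^{-2}\,\mathbb E\|RBR\|_F^2\ge cN .$$
Lemma A.1 gives $\Pi-\mathbb E\Pi\prec1$, which proves the first claim.

Next apply (B.3) with $B=D_k$ and expand $\Lambda_{bb}$ and $\Lambda_{bh}$ in shifts. Lags beyond $J$ contribute less than any power of $N^{-1}$. Hence
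$$\gamma(v,v)=p^{-1}\Pi\,(b^\top\tilde\Gamma_lb)_{|l|\le J}+O_\prec(N^{-1/2}),$$
$$p^{-1/2}\gamma(v,r)=p^{-1}\Pi\,(b^\top\tilde\Gamma_lh)_{|l|\le J}+O_\prec(N^{-1/2}).$$
Substituting in (4.1) gives
$$\widehat V=p^{-1}r^\top\Lambda_{bb}r+p^{-1/2}r^\top\Lambda_{bh}v+O_\prec(N^{-1/2}).$$
By (B.3) again, these two terms approximate the first two terms of (3.2). ∎

### 4.2 Studentized inference

We use the following fact repeatedly. If $d_K(F)\prec N^{-1/2}$ and $F\prec1$, then the same bound on $d_K$ holds after adding $O_\prec(N^{-1/2})$ to $F$ or multiplying it by $1+O_\prec(N^{-1/2})$. Appendix B shows that the numerator in Theorem 3.2(i) is $\prec1$.

Suppose first that the autocovariances $\Gamma_k$ are known, so that $M$ can be computed.

**Corollary 4.1.** *Assume (A1)–(A4) and (E). For every deterministic unit vector $a$,*
$$d_K\big(a^\top(\breve\beta-\beta)/\widehat V^{1/2}\big)\prec N^{-1/2}+|\Delta(a)| .$$
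*The term $\Delta$ vanishes for Gaussian designs, and in general $\sum_{j\le p}|\Delta(e_j)|\le C$.*

*Suppose the coefficients and fourth cumulants of the design process are also known. Define $\widehat\Delta$ by replacing $h$ with $\hat h=(p^{-1/2}\kappa M^{-1}\hat\beta,1)$ in $\Delta(a)$. Then, for every such $a$,*
$$d_K\big(a^\top(\breve\beta-\beta)/(\widehat V+\widehat\Delta)^{1/2}\big)\prec N^{-1/2}.$$

*Proof.* The first bound follows from Theorems 3.2 and 4.1. Under (E), $\theta_\alpha=0$ unless $\xi_\alpha$ drives the design, so $\Delta$ involves only the design process. Summing $\theta_\alpha^2$ over $a=e_1,\dots,e_p$ gives at most $Cp^{-1}\|L_\alpha h\|^2$. Also $\sum_\alpha\|L_\alpha h\|^2\le CN$, which bounds $\sum_j|\Delta(e_j)|$.

Lemma A.1 and (B.1) give $f^\top(\hat h-h)\prec N^{-1/2}$ for deterministic unit vectors $f$. With the weights $z_i$ of Appendix A, it follows that $\hat\theta_\alpha-\theta_\alpha\prec N^{-1}z_i$, while $\theta_\alpha\prec N^{-1/2}z_i^2$. Summing over $\alpha$ gives $\widehat\Delta-\Delta\prec N^{-1/2}$. ∎

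The next result uses no covariance information. It applies to every coordinate in Case 1, even if all $p$ autoregressive coefficients are different and unknown.

**Corollary 4.2.** *Assume (A1)–(A3) and (E), with $W=I$ and fixed $\kappa>0$. Suppose that the innovations driving the $j$th covariate drive no other covariate. Put*
$$\beta_j^*=\frac{\hat\beta_j}{1-\kappa Q_{jj}},\qquad v^*=\frac{XQe_j}{1-\kappa Q_{jj}},\qquad r^*=R(Y-\beta_j^*Xe_j).$$
*Then $d_K\big((\beta^*_j-\beta_j)/\widehat V(v^*,r^*)^{1/2}\big)\prec N^{-1/2}$, uniformly in $\beta_j\in\mathbb R$.*

*Proof.* Since $\hat\beta=(I-\kappa Q)\beta+QX^\top Z$, neither $\beta_j^*-\beta_j$ nor $r^*$ depends on $\beta_j$. So we may take $\beta_j=0$.

The vector $e_j$ is an eigenvector of every $\Gamma_k$, and hence of $M$. Thus $b$ is a multiple of $e_j$, and $h_j=0$. For each $\alpha$, one of $L_\alpha b$ and $L_\alpha h$ therefore vanishes, so $\Delta(e_j)=0$.

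By Theorem 3.1 and Lemma A.1, $(1-\kappa Q_{jj})^{-1}=1+\kappa/M_{jj}+O_\prec(N^{-1/2})$. Also $\hat\beta_j\prec1$. Hence $\beta_j^*-\breve\beta_j$, $v^*-v$ and $p^{-1/2}(r^*-r)$ are all $\prec N^{-1/2}$. The claim follows from Theorems 3.2 and 4.1. ∎

## 5 Feedback and dense vector autoregressions

Without (E), the bias $M^{-1}\mu$ can be of order $\sqrt p$, and it depends on the unknown feedback. However, if $T=I$, then $\mu=\mathbb E[X^\top Z]$, which vanishes whenever $\mathbb E\,x_tZ_t=0$. We therefore choose $W$ from the data so that $T$ is close to $I$. Taking $\kappa=0$ then removes the need to know $M$.

### 5.1 Calibrated weights

We assume that the covariates are predetermined:

* **(F)** $x_t=\sum_{k\ge0}\Psi^x_k\xi_{t-k}$ with $\Psi_0^x\Psi_0^{x\top}\succeq K^{-1}I$, and $Z_t=\psi^\top\xi_{t+1}$ with $\|\psi\|\ge K^{-1}$.

Thus $Z_t$ may affect all later covariates. The dimension is restricted by:

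* **(C)** $\displaystyle \nu(\omega):=\frac1N\sum_{k\in\mathbb Z}\operatorname{Tr}(\Gamma_0^{-1}\Gamma_k)e^{\mathrm ik\omega}\le1-K^{-1}$ for all real $\omega$.

The function $\nu$ is nonnegative and has mean $p/N$. In particular, (C) implies $p/N\le1-K^{-1}$.

Let $\mathcal W$ be the set of positive definite symmetric matrices of the form $\sum_{|k|\le J}w_kD_k$. Let $R(W)$ be the matrix $R$ at $\kappa=0$. Following the idea of [15], we impose
$$\operatorname{Tr}\big(R(W)D_k\big)=N\,\mathbf 1\{k=0\},\qquad 0\le k\le J.\tag{5.1}$$
If the columns of $X_\perp$ form an orthonormal basis of $\ker X^\top$, then $R(W)=X_\perp(X_\perp^\top WX_\perp)^{-1}X_\perp^\top$. So (5.1) says that $W$ is a stationary point on $\mathcal W$ of the concave function
$$\ell(W)=\log\det(X_\perp^\top WX_\perp)-\operatorname{Tr}W .$$

**Lemma 5.1.** *Under (A1)–(A3), (F) and (C), we have $\lambda_{\min}(X^\top X)\ge c$ w.o.p.*

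*Proof.* Suppose first that the innovations are Gaussian. For a unit vector $g$, the conditional law of $g^\top x_t$ given the past is Gaussian with variance at least $K^{-1}$. Hence $\Phi g$ has density at most $C^N$, and $\mathbb P(\|\Phi g\|\le2\delta\sqrt N)\le(C\delta)^N$.

We have $\|\Phi\|\le C_1\sqrt N$ w.o.p. (Appendix A). The usual union bound over a $(\delta/C_1)$-net bounds the probability of $\lambda_{\min}(\Phi^\top\Phi)\le\delta^2N$ on this event by $(3C_1/\delta)^p(C\delta)^N$. Since $p\le(1-K^{-1})N$, this is at most $e^{-N}$ for a small constant $\delta$.

For general innovations we use [6, Theorem 2.6], which states the following. Let $H$ be an $n\times n$ self-adjoint matrix that is the sum of a deterministic matrix and independent centered self-adjoint matrices of norm at most $\rho$. Let $H'$ be the Gaussian matrix with the same mean and covariance. Put $\sigma^2=\|\mathbb E(H-\mathbb EH)^2\|$, and let $\sigma_*^2$ be the supremum of $\operatorname{Var}(f^*Hg)$ over unit vectors. With probability at least $1-ne^{-t}$, the spectra of $H$ and $H'$ are within Hausdorff distance
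$$C\big(\sigma_*t^{1/2}+\rho^{1/3}\sigma^{2/3}t^{2/3}+\rho t\big).$$

Discard the lags beyond $N$, truncate the innovations at $N^{1/4}$, and restandardize them. This changes $X$ by $O(N^{-1})$ w.o.p. Apply the theorem to $\begin{pmatrix}I&X\\X^\top&0\end{pmatrix}$, with $t=\log^2N$, $\sigma\le C$, $\sigma_*\le CN^{-1/2}$ and $\rho\le CN^{-1/4}$. The eigenvalues of this matrix are $1$ and $(1\pm\sqrt{1+4s^2})/2$, where $s$ runs over the singular values of $X$. The gap at zero therefore transfers from the Gaussian case. ∎

**Theorem 5.1.** *Assume (A1)–(A3), (F) and (C). W.o.p., the system (5.1) has exactly one solution $\widehat W\in\mathcal W$. Compute $\hat\beta$, $r$, $v$ and $\widehat V$ with $W=\widehat W$ and $\kappa=0$, so that $v=\widehat W^{-1}XQa$. Then, for every deterministic unit vector $a$, we have $c\le\widehat V\le C$ w.o.p. and*
$$d_K\big(a^\top(\hat\beta-\beta)/\widehat V^{1/2}\big)\prec N^{-1/2}.$$

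*Proof.* The statistic does not depend on $\beta$, so take $\beta=0$.

*Oracle weights.* Put $\kappa_*=N^{-10}$ and
$$W_*=I-\mathcal S\big((\kappa_*I+\mathcal M(I))^{-1}\big).$$
This is a symmetric Toeplitz matrix with geometrically decaying coefficients. Since $\mathcal M(I)=(N/p)\Gamma_0$, its symbol lies between $1-\nu$ and $1$. By (C) and Lemma 5.1, the pair $(W_*,\kappa_*)$ satisfies (A4), after enlarging $K$.

By construction, $T=I$ solves (3.1) for this pair. Hence $\mu=0$ and $h=e_{p+1}$. The vector $L_{(s,i)}b$ is supported on times $t\ge s$, while $L_{(s,i)}h$ is supported on $t=s-1$. So $\Delta(a)=0$.

The summands of $b^\top X^\top Z$ are martingale differences. Its variance is therefore $\|\psi\|^2(N/p)\,b^\top\Gamma_0b\ge c$. By Theorems 3.2 and 4.1, the claimed bounds hold for the oracle pair.

*Estimated weights.* Obtain $W_0\in\mathcal W$ from $W_*$ by discarding the lags beyond $J$. By Lemma 5.1, $R(W_0)$ is within $O(N^{-10})$ of the oracle matrix $R$ w.o.p. Theorem 3.1 and Lemma A.1 then give
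$$\operatorname{Tr}\big((R(W_0)-I)D_k\big)\prec1,\qquad |k|\le J.$$

Let $B=\sum_{|k|\le J}\zeta_kD_k$ be symmetric. The second derivative of $\ell$ at $W$ in the direction $B$ is $-\operatorname{Tr}(R(W)BR(W)B)$. If $W\preceq C'W_0$, then $R(W)\succeq R(W_0)/C'$. By the bound on $\Pi$ in Theorem 4.1, the second derivative is then at most $-cN\|\zeta\|^2/C'^2$. Thus w.o.p. $\ell$ is strictly concave on $\mathcal W$. Moreover, for each small $\epsilon>0$, w.o.p. every $\zeta$ with $\|\zeta\|=N^{-1+\epsilon}$ satisfies
$$\ell(W_0+B)-\ell(W_0)\le N^{\epsilon/2}\|\zeta\|-cN\|\zeta\|^2<0 .$$
So $\ell$ has exactly one stationary point, and $\widehat W-W_*\prec N^{-1}$.

W.o.p., the matrices $Q$ and $R$ are Lipschitz functions of $(W,\kappa)$ near $(W_*,\kappa_*)$, and $\|Z\|\le C\sqrt N$. Passing to $(\widehat W,0)$ therefore changes $\hat\beta$ by $O_\prec(N^{-1/2})$ and $\widehat V$ by $O_\prec(N^{-1})$. ∎

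### 5.2 The autoregressive matrix

**Corollary 5.1.** *Let $x_{t+1}=Ax_t+\Sigma^{1/2}\xi_{t+1}$ be the stationary solution, with innovations as in (A2). Suppose that $\|A^k\|\le K\varrho^k$, that $K^{-1}I\preceq\Sigma\preceq KI$, and that $p\ge N/K$. Suppose also that the eigenvalues $\lambda_j$ of $A$ satisfy*
$$\sup_\omega\frac1N\sum_{j=1}^p\frac{1-|\lambda_j|^2}{|1-\lambda_je^{\mathrm i\omega}|^2}\le1-K^{-1}.\tag{5.2}$$
*Let $\Phi_+$ have rows $x_{t+1}^\top$, and put*
$$\widehat A=\Phi_+^\top\widehat W^{-1}\Phi\,(\Phi^\top\widehat W^{-1}\Phi)^{-1}.$$
*For deterministic unit vectors $w$ and $a$, compute $\widehat V$ as in Theorem 5.1 from the response $Y=\Phi_+w$. Then $c\le\widehat V\le C$ w.o.p., and*
$$d_K\big(\sqrt p\;w^\top(\widehat A-A)a\,/\,\widehat V^{1/2}\big)\prec N^{-1/2}.$$

*Proof.* Take $\beta=\sqrt p\,A^\top w$ and $\psi=\Sigma^{1/2}w$. For $k\ge0$ we have $\Gamma_k=A^k\Gamma_0$, so $\operatorname{Tr}(\Gamma_0^{-1}\Gamma_{\pm k})=\operatorname{Tr}A^k$. Summing the series shows that (5.2) is (C). ∎

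If $A$ has spectral radius $\lambda$, the left side of (5.2) is at most $(p/N)(1+\lambda)/(1-\lambda)$. If $\operatorname{Tr}A^k=o(N)$ for each fixed $k\ge1$, it equals $p/N+o(1)$. In that case every ratio $p/N$ bounded away from $0$ and below $1$ by a fixed margin is covered.

## 6 Discussion

The asymptotic normality of debiased ridge regression does not depend on Gaussianity, on independence across covariates, or on a block structure. With calibrated weights, the same theory gives inference in dense autoregressions. Three limitations remain.

First, we do not cover all stable autoregressions with $p/N<1$. Condition (C) is the requirement that the oracle weights have a uniformly positive symbol, and it is restrictive for persistent series. We do not know whether root-$N$ inference is possible throughout the remaining range.

Second, for dependent covariates and a fixed ridge penalty, the debiasing matrix requires the autocovariances of the design. For contrasts with non-negligible $\Delta(a)$, our standard errors also require the coefficients and fourth cumulants of the design process.

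Third, we assume moments of all orders and geometric decay, and we lose a factor $N^\epsilon$ against the classical Berry–Esseen rate. Heavy tails and long memory are not covered.

## Appendix A. Resolvent estimates

### A.1 Linearization

We assume (A1)–(A4), except that $W$ may now be any complex matrix with $\|W\|\le2K$ and $\operatorname{Re}W:=(W+W^*)/2\succeq(2K)^{-1}I$. A bar denotes expectation. Append a zero column to $\tilde\Phi$ and to each $L_\alpha$, and put $\tilde X=p^{-1/2}\tilde\Phi$. Define
$$H=\begin{pmatrix}W&\tilde X\\\tilde X^\top&H^{22}\end{pmatrix},\qquad H^{22}=\begin{pmatrix}-\kappa I_p&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad H_\alpha=\partial_\alpha H=\frac1{\sqrt p}\begin{pmatrix}0&L_\alpha\\L_\alpha^\top&0\end{pmatrix}.$$
Let $G=H^{-1}$ and $G_{xy}=x^\top Gy$. We call the two blocks *time* and *space*, and denote blocks by superscripts.

Solving the linear system shows that $G^{11}=R$, and that the leading $(p+1)\times(p+1)$ corner of $G^{22}$ is $\operatorname{diag}(-Q,0)$. For $d\in\mathbb R^p$ and $y_0=(\kappa\beta/\sqrt p,0,-1)$,
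$$G^{12}d=W^{-1}XQd,\qquad G^{12}y_0=\frac r{\sqrt p},\qquad G^{22}y_0=\Big(\frac{\hat\beta-\beta}{\sqrt p},-1,*\Big).\tag{A.1}$$

Since $\operatorname{Re}W^{-1}\succeq cI$, we have $\operatorname{Re}Q\succeq0$ and $\|Q\|\le(\kappa+c\lambda_{\min}(X^\top X))^{-1}$. So the bound $\|G\|\le N^C(1+\|\tilde X\|)^C$ always holds. This polynomial bound allows us to take expectations of estimates that hold w.o.p.

Dropping the lags $|k|>N$ changes $\tilde X$, in every $L^q$, and the covariances by $O(e^{-cN})$. By the polynomial bound this affects none of our estimates, so we drop them. There remain $O(N^2)$ innovations, and $\max_\alpha|\xi_\alpha|\prec1$.

The $3N\times m$ matrix of innovations has norm at most $C\sqrt N$ w.o.p. This is standard. It follows from the Gaussian case by truncation and the theorem of [6] quoted in Section 5. By (A3), $\|\tilde X\|\le C$ w.o.p., and hence $\|G\|\le C$ w.o.p.

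Write
$$L_\alpha=\sum_k\|\Psi_k\|\,e_{s+k}f_{k,i}^\top,\qquad f_{k,i}=\Psi_ke_i/\|\Psi_k\|,$$
omitting lags with $\Psi_k=0$. For each $k$, the families $(e_{s+k})_s$ and $(f_{k,i})_i$ have $O(N)$ members. Both satisfy Bessel's inequality, for instance $\sum_i|f_{k,i}^\top g|^2\le\|g\|^2$. Consequently,
$$\|H_\alpha\|_F\le CN^{-1/2},\qquad \sum_\alpha|\langle H_\alpha,B\rangle|^2\le CN^{-1}\|B\|_F^2,\qquad \sum_\alpha\|H_\alpha g\|^2\le C\|g\|^2.\tag{A.2}$$

Expanding each $L_\alpha$ turns a derivative of $G$ into a sum of monomials, with summable weights $\prod\|\Psi_k\|$. In these monomials, an index $s$ stands for some $e_{s+k}$ and an index $i$ for some $f_{k,i}$. For example, $b_i$ means $f_{k,i}^\top b$. We suppress the sums over lags. An entry of $G$ is *off-diagonal* if its two vectors lie in different blocks.

We use the cumulant expansion [14],
$$\mathbb E[\xi_\alpha f]=\sum_{l=1}^{n_0}\frac{c_{l+1,\alpha}}{l!}\,\mathbb E\,\partial_\alpha^lf+O\Big(\mathbb E\Big[(1+|\xi_\alpha|^{n_0+2})\sup|\partial_\alpha^{n_0+1}f|\Big]\Big).\tag{A.3}$$
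The supremum is over replacements of $\xi_\alpha$ by values of modulus at most $|\xi_\alpha|$. Such a replacement changes $G$ by $O_\prec(N^{-1/2})$.

### A.2 Concentration

**Lemma A.1.** *For deterministic $x,y,B$ of norm at most one,*
$$G_{xy}-\bar G_{xy}\prec N^{-1/2},\qquad \operatorname{Tr}B(G-\bar G)\prec1.$$
*For $W$ as in (A4), the same bounds hold with $G$ replaced by $GB'G$, where $B'$ is deterministic, supported on the time block, and of norm at most one.*

*Proof.* Let $f^{(\alpha)}$ denote $f$ with $\xi_\alpha$ resampled. The moment form of the Efron–Stein inequality [5] states that, for $q\ge2$,
$$\|f-\mathbb Ef\|_{L^q}\le C_q\Big\|\Big(\sum_\alpha|f-f^{(\alpha)}|^2\Big)^{1/2}\Big\|_{L^q}.$$
If $\delta\prec1$ is the change in $\xi_\alpha$, then
$$G^{(\alpha)}-G=-\delta\,GH_\alpha G+\delta^2\,GH_\alpha G^{(\alpha)}H_\alpha G .$$

For $f=G_{xy}$, (A.2) shows that the squares of the first term sum to $O_\prec(N^{-1})$. The squares of the second are dominated by $\sum_\alpha\|H_\alpha G^\top x\|^2\|H_\alpha Gy\|^2\prec N^{-1}$.

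For $f=\operatorname{Tr}BG$, the corresponding bounds are $N^{-1}\|GBG\|_F^2\prec1$ and $\sum_\alpha\|H_\alpha\|_F^4\le C$.

Finally, $-GB'G$ is the derivative of $G$ along $W+zB'$ at $z=0$. Apply Cauchy's formula on $|z|=(2K)^{-1}$ and Minkowski's inequality. ∎

In particular,
$$\tilde{\mathcal M}(R-\bar R)\prec N^{-1},\qquad \mathcal S(Q-\bar Q)\prec N^{-1}.\tag{A.4}$$

**Lemma A.2.** *Off-diagonal entries of $G$ between deterministic unit vectors are $\prec N^{-1/2}$.*

*Proof.* Let $x$ be a time vector and $y$ a space vector. The identity $HG=I$ gives
$$x^\top WG^{12}y+\sum_\alpha\xi_\alpha\, x^\top H_\alpha Gy=0 .$$
Apply (A.3) with $n_0=6$. The remainders sum to $O_\prec(N^{-2})$. By (A.2), the terms of order $l\ge2$ are dominated by
$$N^{-(l-1)/2}\sum_\alpha\|H_\alpha x\|\,\|H_\alpha Gy\|\prec N^{-1/2}.$$
The term of order one is the expectation of $x^\top\mathcal S(Q)G^{12}y$ plus monomials $p^{-1}\sum_{s,i}x_sG_{is}G_{iy}$. In these monomials, the sum over $s$ produces a time vector of norm at most one. Cauchy–Schwarz in $i$ then bounds them by $O_\prec(N^{-1})$.

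By (A.4), it follows that $(W+\mathcal S(\bar Q))\bar G^{12}\prec N^{-1/2}$. Since $\operatorname{Re}(W+\mathcal S(\bar Q))\succeq cI$, we get $\bar G^{12}\prec N^{-1/2}$. Transposition gives the same bound for $\bar G^{21}$. Lemma A.1 completes the proof. ∎

### A.3 An approximate Stein identity

Let $b$ and $y$ be real deterministic space vectors of bounded norm. Define
$$x=-\big(H^{22}-\tilde{\mathcal M}(\bar R)\big)^\top b,\qquad F=\sqrt p\,(b^\top y+G_{xy}),\qquad u_\alpha=(L_\alpha b)^\top G^{12}y,$$
$$\Theta=\sum_\alpha\Big(u_\alpha\,\partial_\alpha F+\tfrac12c_{4,\alpha}\,\partial_\alpha u_\alpha\,\partial_\alpha^2F\Big).$$

**Lemma A.3.** *(a) We have $\mathbb EF\prec N^{-1/2}$ and $F\prec1$. Moreover,*
$$\big(H^{22}-\tilde{\mathcal M}(\bar R)\big)\bar G^{22}=I+O_\prec(N^{-1}),\qquad \big(W+\mathcal S(\bar Q)\big)\bar R=I+O_\prec(N^{-1}).\tag{A.5}$$

*(b) Let $W$ be as in (A4). Fix $\epsilon\in(0,1/2)$, and put $\eta=N^{-1/2+\epsilon}$ and $n_0=\lceil8/\epsilon\rceil$. Suppose that $|\varphi^{(n)}(t)|\le C_n(1+|t|)^n\eta^{-n}$ for all $n\ge0$. Then, for large $N$,*
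$$\big|\mathbb E[F\varphi(F)-\Theta\varphi'(F)]\big|\le N^{\epsilon/4}\Big[N^{-1/2}\big(1+\mathbb E|\varphi'(F)|\big)+\sum_{n=2}^{n_0}N^{-(n-1)/2}\,\mathbb E|\varphi^{(n)}(F)|\Big].$$

*Proof.* We first run the argument with $\varphi=1$. This gives $\mathbb EF\prec N^{-1/2}$, and hence $F\prec1$ by Lemma A.1. The bound $F\prec1$ is then available for general $\varphi$.

*Step 1: $F$ is a divergence.* The identity $HG=I$ gives $\sqrt p\,b^\top(I-H^{22}G^{22})y=\sum_\alpha\xi_\alpha u_\alpha$. Differentiating $G$,
$$\sum_\alpha\partial_\alpha u_\alpha=-\sqrt p\,b^\top\tilde{\mathcal M}(R)G^{22}y-p^{-1/2}\sum_{s,i}b_iG_{si}G_{sy}.$$
The last term is $\prec N^{-1/2}$, as one sees by summing over $i$ and using Cauchy–Schwarz in $s$. With (A.4),
$$F=\sum_\alpha(\xi_\alpha u_\alpha-\partial_\alpha u_\alpha)+O_\prec(N^{-1/2}).$$
Apply (A.3) to $f=u_\alpha\varphi(F)$. The first-order term $\partial_\alpha u_\alpha\,\varphi(F)$ cancels, and the other first-order term gives the first part of $\Theta$.

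*Step 2: power counting.* Put
$$z_i=N^{-1/2}+\sum_k\|\Psi_k\|\big(|f_{k,i}^\top b|+|\bar G_{x f_{k,i}}|+|\bar G_{f_{k,i}y}|\big).$$
Then $\sum_iz_i^2\le C$. Hence $\sum_\alpha z_i^2\le CN$ and $\sum_\alpha z_i\le CN^{3/2}$. By Lemmas A.1 and A.2, after summing over lags, $b_i$ and every entry with an index $x$ or $y$ are $\prec z_i$.

A monomial of $\partial_\alpha^lu_\alpha$ is $N^{-l/2}b_i$ times a chain of $l+1$ entries running from $s$ to $y$. For $l\ge1$, a monomial of $\partial^l_\alpha F$ is $N^{-(l-1)/2}$ times a chain of $l+1$ entries running from $x$ to $y$. Each $H_\alpha$ switches blocks. So the number of off-diagonal entries has the parity of $l+1$ in the first case and of $l$ in the second. Dropping the subscript $\alpha$, we obtain
$$u\prec N^{-1/2}z_i,\qquad \partial u\prec N^{-1/2}z_i^2,\qquad \partial^2u\prec N^{-3/2}z_i,\qquad \partial^lu\prec N^{-3/2}z_i^2\quad(l\ge3),$$
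$$\partial F\prec N^{-1/2}z_i,\qquad \partial^2F\prec N^{-1/2}z_i^2,\qquad \partial^lF\prec N^{-3/2}z_i\quad(l\ge3).$$
These bounds control the following terms of the expansion.

* A term containing $\varphi^{(n)}$ with $n\ge2$ has $n+1$ factors, each $\prec N^{-1/2}z_i$. Its coefficient sums to $O_\prec(N^{-(n-1)/2})$.
* The terms $\partial^lu\,\varphi$ with $l\ge3$ have total coefficient $O_\prec(N^{-1/2})$.
* The terms $\partial^ju\,\partial^{j'}F\,\varphi'$ with $j\ge2$ or $j'\ge3$ have total coefficient $O_\prec(N^{-1})$.

The term $\partial u\,\partial^2F\,\varphi'$ has coefficient $3c_{4,\alpha}/3!$ and gives the second part of $\Theta$. Only the third-cumulant terms $\partial^2u\,\varphi$, $\partial u\,\partial F\,\varphi'$ and $u\,\partial^2F\,\varphi'$ remain.

*Step 3: third cumulants.* Each remaining monomial has an odd number of off-diagonal entries. Those with three such entries are $\prec N^{-2}z_i$, so they sum to $O_\prec(N^{-1/2})$.

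Consider a monomial with exactly one off-diagonal entry, and replace all its other entries by their expectations.

* For $\partial^2u$, the monomial is $N^{-1}b_i$ times three entries. The replacement error is $\prec N^{-2}z_i$.
* For the other two terms, the monomial is $N^{-1/2}b_i$ times four entries. At least two of these have the form $G_{xi}$ or $G_{iy}$. The replacement error is $\prec N^{-3/2}z_i^2$.

Both errors sum to $O_\prec(N^{-1/2})$.

After the replacement, fix $i$ and sum over $s$. The only random factor is the off-diagonal entry, which is linear in its time vector $e_{s+k}$. For bounded deterministic coefficients $\tau_s$, the vector $\sum_s\tau_se_{s+k}$ has norm $O(\sqrt N)$. Lemma A.2 therefore bounds the sum over $s$ by $O_\prec(1)$ times the size of the coefficients. The totals are
$$\prec N^{-1}\sum_iz_i\le CN^{-1/2}\qquad\text{and}\qquad \prec N^{-1/2}\sum_iz_i^3\le CN^{-1/2}.$$

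*Step 4: the remainder.* Even after replacing $\xi_\alpha$ as in (A.3), we have $\partial^ju\prec N^{-j/2}$. For $j\ge1$ we also have $\partial^jF\prec N^{-1/2-(j-2)_+/2}$, so that $\eta^{-1}\partial^jF\prec N^{-\epsilon j/2}$. The chain rule gives
$$\partial^{n_0+1}\big(u\,\varphi(F)\big)\prec N^{-\epsilon(n_0+1)/2}\le N^{-4}.$$
The $O(N^2)$ remainders are thus negligible. This proves (b) and the claims about $F$ in (a).

Since $b$ and $y$ are arbitrary, $\mathbb EF\prec N^{-1/2}$ is the first relation in (A.5). The argument used only (A.4), Lemmas A.1 and A.2, and the two Bessel families. So it also applies with time and space, and $s$ and $i$, exchanged. This gives the second relation, because $p^{-1}\sum_\alpha L_\alpha\bar G^{22}L_\alpha^\top=-\mathcal S(\bar Q)$. ∎

## Appendix B. Additional proofs

### B.1 Proof of Theorem 3.1

Let $\mathcal F(T)$ be the right side of (3.1). The map $T\mapsto\mathcal F(T)^{-1}$ sends the compact convex set $\{0\preceq T\preceq W^{-1}\}$ continuously to its positive definite elements. Brouwer's theorem gives a solution $T$.

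The second relation in (A.5) shows that $cI\preceq\bar R\preceq CI$. Hence $\mathcal M(\bar R)\succeq c(N/p)\Gamma_0\succeq cI$. The first relation then gives $\bar Q=(\kappa I+\mathcal M(\bar R))^{-1}+O_\prec(N^{-1})$. Therefore
$$\bar R^{-1}=\mathcal F(\bar R)+\mathcal E,\qquad \mathcal E\prec N^{-1}.$$

Let $t\ge1$ be minimal with $t^{-1}T\preceq\bar R\preceq tT$. Positivity of $\mathcal M$ and $\mathcal S$ gives
$$t^{-1}T^{-1}+(1-t^{-1})W\preceq\mathcal F(\bar R)\preceq tT^{-1}-(t-1)W .$$
By minimality, one of the inequalities $t^{-1}T^{-1}\preceq\bar R^{-1}\preceq tT^{-1}$ is an equality on some unit vector. Evaluating on that vector gives $1-t^{-1}\le K\|\mathcal E\|$. This proves the estimates for $\bar R$ and $\bar Q$, and the bounds on $T$ and $M$. The same comparison with $\mathcal E=0$ proves uniqueness.

With $d=Q_0^{-1}b$ for $b\in\mathbb R^p$ of bounded norm, (A.1) and (A.5) also give, on the first $p+1$ coordinates,
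$$\bar G^{22}d=-b+O_\prec(N^{-1}),\qquad \bar G^{22}y_0=-h+O_\prec(N^{-1}).\tag{B.1}$$

The map $\mathcal L$ is completely positive. Since $Q_0MQ_0\preceq Q_0$,
$$\mathcal L(T)\preceq T\mathcal S(Q_0)T=T-TWT\preceq(1-c)T .$$
Hence $\|\mathcal L^n\|=\|\mathcal L^n(I)\|\le C(1-c)^n$.

Now replace $W$ by $W+zB$. The error terms in (A.5) are analytic in $z$ and are $\prec N^{-1}$ on $|z|\le(2K)^{-1}$. By Cauchy's formula, so are their derivatives at zero. Differentiating the first relation gives
$$\mathbb E[G^{21}BG^{12}]=\bar G^{22}\,\tilde{\mathcal M}(\mathbb E[RBR])\,\bar G^{22}+O_\prec(N^{-1}).\tag{B.2}$$
In particular, the derivative of $\bar Q$ is $Q_0\mathcal M(\mathbb E[RBR])Q_0+O_\prec(N^{-1})$. Differentiating the second relation then gives
$$\mathbb E[RBR]=TBT+\mathcal L(\mathbb E[RBR])+O_\prec(N^{-1}).$$
Inverting $1-\mathcal L$ completes the proof. ∎

We record a consequence. Let $b=M^{-1}a$ and $v=G^{12}d$, which is the vector of Section 4. Let each of $(f,g)$ and $(f',g')$ be either $(v,b)$ or $(r/\sqrt p,h)$. Then (A.1), (B.1), (B.2) and Lemma A.1 give, for deterministic real $B$ of bounded norm,
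$$f^\top Bf'=p^{-1}\langle\Lambda_{gg'},\mathcal R(B)\rangle+O_\prec(N^{-1/2}).\tag{B.3}$$
By Theorem 3.1 and Lemma A.1, we may replace $\mathcal R(B)$ by $RBR$ here.

### B.2 Proof of Theorem 3.2

Use Lemma A.3 with $b=M^{-1}a$ and $y=y_0$. By (A.1) and Theorem 3.1,
$$F=b^\top\big(\kappa\hat\beta+M(\hat\beta-\beta)-\mu\big)+O_\prec(N^{-1/2})=a^\top(\breve\beta-\beta-M^{-1}\mu)+O_\prec(N^{-1/2}).$$
It therefore suffices to prove (i) for $F$.

*Identification of $\Theta$.* We have $x=(d,*,0)+O_\prec(N^{-1})$. The middle coordinate plays no role, because $G$ maps $e_{p+1}$ to $e_{p+2}$, which every $L_\alpha$ annihilates. Since $G$ is symmetric,
$$\partial_\alpha F=-(G^{12}x)^\top L_\alpha G^{22}y_0-(G^{12}y_0)^\top L_\alpha G^{22}x .$$
Use the identity $\sum_\alpha(f^\top L_\alpha g)(f'^\top L_\alpha g')=f^\top\Lambda_{gg'}f'$. In the coefficients of $\Lambda$, Lemma A.1 and (B.1) allow us to replace $G^{22}y_0$ by $-h$ and $G^{22}x$ by $-b$. Thus
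$$\sum_\alpha u_\alpha\partial_\alpha F=p^{-1}r^\top\Lambda_{bb}r+p^{-1/2}r^\top\Lambda_{bh}v+O_\prec(N^{-1/2}).$$
By (B.3), this equals $V(a)-\Delta(a)+O_\prec(N^{-1/2})$.

In $\partial_\alpha u_\alpha$ and $\partial_\alpha^2F$, a monomial with an off-diagonal entry has at least two of them. Discard those monomials and replace the remaining entries by their deterministic equivalents. This gives
$$\partial_\alpha u_\alpha=\theta_\alpha+O_\prec(N^{-1}z_i),\qquad \partial_\alpha^2F=2\theta_\alpha+O_\prec(N^{-1}z_i),\qquad \theta_\alpha\prec N^{-1/2}z_i^2 .$$
Summing over $\alpha$ yields $\Theta=V(a)+O_\prec(N^{-1/2})$.

*Proof of (i).* Since $c\le V(a)\le C$, we may rescale $a$ so that $V(a)=1$. Put $\delta=d_K(F)$. Let $\chi$ be smooth and decrease from $1$ to $0$ on an interval $I_0$ of length $\eta$, with $|\chi^{(n)}|\le C_n\eta^{-n}$. Let $\varphi$ be the bounded solution of Stein's equation
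$$\varphi'(t)-t\varphi(t)=\chi(t)-\mathbb E\chi(\mathcal N(0,1)).$$
Then $|\varphi|$ and $|\varphi'|$ are bounded by an absolute constant [9]. For $n\ge1$ we have $\varphi^{(n+1)}=t\varphi^{(n)}+n\varphi^{(n-1)}+\chi^{(n)}$. By induction,
$$|\varphi^{(n)}(t)|\le C_n(1+|t|)^{n-1}\big(1+\eta^{1-n}\mathbf 1_{I_0}(t)\big).$$
Since $F\prec1$ and $\mathbb P(F\in I_0)\le2\delta+\eta$,
$$\mathbb E|\varphi^{(n)}(F)|\le N^{\epsilon/4}\big(1+\eta^{1-n}(2\delta+\eta)\big).$$
Insert this in Lemma A.3(b) and take the supremum over $I_0$. We obtain
$$\delta\le C\eta+CN^{\epsilon/2}\big(N^{-1/2}+N^{-\epsilon}(2\delta+\eta)\big).$$
For large $N$ this implies $\delta\le CN^{-1/2+\epsilon}$.

*Proof of (ii).* For a deterministic symmetric $B$, let $q(B)=\operatorname{Var}(b^\top X^\top B\tilde\Phi h)$. The variance formula for a quadratic form in independent variables gives
$$q(B)=\frac1p\langle\Lambda_{hh},B\Lambda_{bb}B\rangle+\frac1p\langle\Lambda_{hb},B\Lambda_{bh}B\rangle+\frac1p\sum_\alpha c_{4,\alpha}\big((L_\alpha b)^\top BL_\alpha h\big)^2 .$$
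By Theorem 3.1 and Lemma A.1, $\mathbb Eq(R)=V(a)+O_\prec(N^{-1/2})$. The function $q$ is a nonnegative quadratic form, so it is convex. Jensen's inequality gives $\mathbb Eq(R)\ge q(\bar R)=q(T)+O_\prec(N^{-1})$.

*Proof of (iii).* Under (E), $\mu=0$. Conditioning on the design gives
$$q(T)\ge K^{-1}\,\mathbb E\|TXb\|^2\ge c .$$
By (ii), $\mathbf V\succeq cI$ for large $N$. The upper bound follows from (3.2) and (A.2). Since (i) is uniform in $a$, the joint limit follows from the Cramér–Wold device. ∎
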